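\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cond}{{\bf (C0)}}
\newcommand{\UI}{{\bf (UI)}}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\I}{\mathbf I}
\newcommand{\M}{\mathbf M}
\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb E}
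\DeclareMathOperator{\Pb}{\mathbb P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Products of elliptic random matrices]{A short proof of the limit law for products of elliptic random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of G\"otze, Naumov and Tikhomirov: for $m\ge2$ independent real elliptic random matrices with correlation $|\rho|<1$ and uniformly integrable squared entries, the empirical spectral distribution of the product converges in probability to the $m$th power of the circular law. The proof is self-contained and includes the bound on the minimal singular value. It needs no Gaussian comparison, concentration of measure or $\varepsilon$-nets.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m\ge2$. For every $n$ we are given $m$ independent real random matrices $\X^{(q)}=n^{-1/2}\{X^{(q)}_{jk}\}_{j,k=1}^n$, $q=1,\dots,m$. The laws of the entries need not be identical and may change with $n$. As in \cite{GNT}, each matrix is subject to the conditions \Cond:\\
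a) the pairs $(X^{(q)}_{jk},X^{(q)}_{kj})$, $j<k$, form an independent family;\\
b) every $X^{(q)}_{jk}$ has mean zero and variance one;\\
c) $\E X^{(q)}_{jk}X^{(q)}_{kj}=\rho$ whenever $j\ne k$;\\
d) the diagonal of $\X^{(q)}$ is independent of its off-diagonal part.

The only further assumption on the moments is the condition \UI:
\[
\lim_{M\to\infty}\ \sup_{n,q,j,k}\ \E|X^{(q)}_{jk}|^2\,\mathbb I\{|X^{(q)}_{jk}|>M\}=0 .
\]

Put $\W=\X^{(1)}\cdots\X^{(m)}$, and let $\mu_n$ be the measure that gives mass $1/n$ to each eigenvalue of $\W$, counted with multiplicity. Weak convergence of $\mu_n$ to $\mu$ in probability means that $\int f\,d\mu_n\to\int f\,d\mu$ in probability for every bounded continuous $f$. The aim of this note is a simple proof of the following result.

\begin{theorem}[G\"otze, Naumov and Tikhomirov \cite{GNT}]\label{th:main}
Suppose that $m\ge2$, that \Cond{} and \UI{} hold, and that $|\rho|<1$. Then $\mu_n$ converges weakly in probability to the measure $\mu$ with density
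\[
\frac1{\pi m}\,|z|^{\frac2m-2}\,\mathbb I\{|z|\le1\},\qquad z\in\C .
\]
\end{theorem}

\begin{remark}
The proof in \cite{GNT} truncates the entries, interpolates to Gaussian matrices and finds the Gaussian limit by integration by parts. This requires moment and variance bounds for partial products. The small singular values are treated by Maurey's concentration inequality and by the main theorem of the separate paper \cite{GNTsing}. O'Rourke, Renfrew, Soshnikov and Vu \cite{ORSV} proved almost sure convergence for identically distributed pairs with $2+\varepsilon$ moments. They combine a quantitative resolvent estimate with the minimal singular value bound of Nguyen and O'Rourke \cite{NO}.
\end{remark}

\begin{remark}
For a single matrix the limit depends on $\rho$; this is Girko's elliptic law, see \cite{Nau,NO,GNTsing}. Products of Gaussian matrices were studied in \cite{BJW}, and products of matrices with independent entries in \cite{GT,OS}. Recently Collins et al.\ \cite{Col} and Han \cite{Han} treated arbitrary polynomials in random matrices, and Han and Song \cite{HS} gave a second moment approach to the circular and elliptic laws. These three papers assume Gaussian entries or a regularity condition that excludes atoms, so they do not cover Theorem~\ref{th:main}.
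\end{remark}

\begin{remark}
The main simplification concerns the small singular values. They are all controlled through one estimate for rectangular submatrices (Lemma~\ref{l:rect}), which rests on a short induction. This estimate bounds the intermediate singular values directly. It also forces the inverse matrix to have many large entries, and this is exactly the hypothesis of an elementary small ball bound for quadratic forms. The minimal singular value is then bounded without the nets and compressible vectors of \cite{GNTsing} or the inverse Littlewood--Offord theory of \cite{NO}. The rest of the proof needs no rate of convergence, so one Schur complement and the law of large numbers suffice to identify the limit.
\end{remark}

\begin{remark}
Many ingredients are borrowed. The overall scheme is Girko's, and the use of a small negative moment of the singular values follows \cite{BC}. The linearization comes from \cite{BJW,OS}. Its use for elliptic matrices, with resolvent blocks of order $2m$, is due to \cite{ORSV}, the work closest to Section~\ref{sec:shift}. The factorization in Lemma~\ref{l:neg} appears in \cite{GNT}. The passage from distances to intermediate singular values is due to Tao and Vu \cite{TV}. Lemma~\ref{l:proj} is a quantitative form of Odlyzko's counting argument \cite{Odl}; sharper bounds with longer proofs are in \cite{TV,RV15}. Decoupling of quadratic forms goes back to \cite{Got,CTV}, and it was applied to minimal singular values in \cite{Ver,Nau,GNTsing,CO}. Lemma~\ref{l:min} is essentially the theorem of \cite{GNTsing}. Our proof of it keeps the Schur complement and the perturbation step of that paper, and the averaging over columns of \cite{RV08}. Excluding sparse null vectors through submatrices is familiar from proofs of nonsingularity such as \cite{CTV}. For entries with densities, \cite{Han} also controls an inverse matrix through its rows.
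\end{remark}

\subsection{Proof of the limit law}
Let $N=mn$, read the index $q$ modulo $m$, and let $\Z$ be the $N\times N$ block matrix with $\X^{(q)}$ in position $(q,q+1)$ and zeros elsewhere. Then
\begin{equation}\label{power}
\Z^m=\diag(\W_1,\dots,\W_m),\qquad \W_q=\X^{(q)}\X^{(q+1)}\cdots\X^{(q+m-1)} .
\end{equation}
Every $\W_q$ has the same characteristic polynomial as $\W$. Hence $\mu_n$ is the image of the empirical spectral measure $\sigma_n$ of $\Z$ under the map $\lambda\mapsto\lambda^m$. The image of the uniform distribution $\sigma$ on the unit disc is rotation invariant and gives mass $r^{2/m}$ to the disc of radius $r\le1$, so it equals $\mu$. It therefore suffices to show that $\sigma_n\to\sigma$.

Let $s_1\ge\dots\ge s_N$ be the singular values of $\Z-z\I$. The logarithmic potentials of $\sigma_n$ and $\sigma$, taken with the plus sign, are
\[
U_n(z)=\int\ln|z-\lambda|\,\sigma_n(d\lambda)=\frac1N\sum_{k=1}^N\ln s_k,\qquad
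U(z)=\begin{cases}(|z|^2-1)/2,&|z|\le1,\\ \ln|z|,&|z|>1.\end{cases}
\]

\begin{lemma}\label{l:pot}
If $U_n(z)\to U(z)$ in probability for every $z\in\C$, then $\sigma_n\to\sigma$ weakly in probability.
\end{lemma}

\begin{proof}
Let $D$ be a disc. We have $\int_D\ln^2|z-\lambda|\,dz\le C(D)(1+|\lambda|^2)$, where $dz$ is planar Lebesgue measure. The eigenvalues of $\Z$ satisfy Schur's inequality $\sum|\lambda_k|^2\le\Tr\Z\Z^*$, and $\E\Tr\Z\Z^*=N$. So Jensen's inequality gives $\E\int_DU_n^2\,dz\le2C(D)$. Since $U_n\to U$ in measure with respect to $\Pb\otimes\,dz$ on $D$, it follows that $\E\int_D|U_n-U|\,dz\to0$. Thus for smooth compactly supported $f$,
\[
\int f\,d\sigma_n=\frac1{2\pi}\int U_n\,\Delta f\,dz\longrightarrow\frac1{2\pi}\int U\,\Delta f\,dz=\int f\,d\sigma
\]
in probability. As $\sigma$ is a probability measure, this extends to all bounded continuous $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
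Fix $z$, and for $\eta>0$ put
\[
U_n(z,\eta)=\frac1{2N}\sum_{k=1}^N\ln(s_k^2+\eta^2).
\]
In Section~\ref{sec:shift} (Theorem~\ref{th:shift}) we show that $U_n(z,\eta)$ converges in probability to a constant $U(z,\eta)$, which tends to $U(z)$ as $\eta\to0$. In Section~\ref{sec:min} (Lemma~\ref{l:neg}) we show that $N^{-1}\sum s_k^{-p}$ is bounded in probability for some $p\in(0,2]$. Since $\frac12\ln(1+x^2)\le\frac1p\ln(1+x^p)\le x^p/p$ for $x\ge0$,
\[
0\le U_n(z,\eta)-U_n(z)\le\frac{\eta^p}{p}\cdot\frac1N\sum_{k=1}^Ns_k^{-p}.
\]
Letting first $n\to\infty$ and then $\eta\to0$, we obtain $U_n(z)\to U(z)$ in probability. Lemma~\ref{l:pot} finishes the proof.
\end{proof}

The letters $C,c$ stand for positive constants that do not depend on $n$ and may change from line to line. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_2$ for the Frobenius norm, and $\ee_k$ for the coordinate vectors. The singular values of a matrix $\A$ are $s_1(\A)\ge s_2(\A)\ge\cdots$, and $\A_{IJ}$ is its submatrix with rows in $I$ and columns in $J$.

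\section{The singular values of the shifted matrices}\label{sec:shift}

Throughout this section $z\in\C$ is fixed. The assumption $|\rho|<1$ is not needed here.

\begin{theorem}\label{th:shift}
For $\eta>0$ there is a unique $g=g(\eta)>0$ such that
\begin{equation}\label{eq:g}
g=\frac{\tau}{\tau^2+|z|^2},\qquad\text{where }\ \tau=\eta+g .
\end{equation}
Put $U(z,\eta)=\frac12\ln(\tau^2+|z|^2)-\frac12g^2$. Then\\
1) $U(z,\eta)\to U(z)$ as $\eta\to0$;\\
2) $U_n(z,\eta)\to U(z,\eta)$ in probability as $n\to\infty$, for every $\eta>0$.
\end{theorem}

\begin{remark}
Equation \eqref{eq:g} is the usual equation of the circular law; see \cite{BC}.
\end{remark}

\subsection{The proof of Theorem~\ref{th:shift}}

\subsubsection{The limit equation}
Write \eqref{eq:g} as $g\tau+|z|^2g/\tau=1$. The left side has positive derivative in $g$ and increases from $0$ to $\infty$. So the root exists and is unique, and by the implicit function theorem it is real analytic in $\eta>0$. We also see that $g\le\min\{1,1/\eta\}$ and $\tau^2+|z|^2=\tau/g\ge1$. Hence any limit point $g_0$ of $g$ as $\eta\to0$ satisfies
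\[
g_0(g_0^2+|z|^2-1)=0,\qquad g_0^2+|z|^2\ge1 .
\]
This forces $g_0^2=\max\{1-|z|^2,0\}$, and 1) follows. For later use we note that
\begin{equation}\label{eq:dU}
\partial_\eta U(z,\eta)=g(1+g')-gg'=g,\qquad \lim_{\eta\to\infty}\big(U(z,\eta)-\ln\eta\big)=0 .
\end{equation}

\subsubsection{The cancellation of $\rho$}
Introduce
\[
\V=\begin{pmatrix}0&\Z-z\I\\(\Z-z\I)^*&0\end{pmatrix},\qquad \RR=(\V-i\eta\I)^{-1},\qquad
g_n(\eta)=\frac1N\sum_{k=1}^N\frac{\eta}{s_k^2+\eta^2}.
\]
The matrix $\V$ is Hermitian with eigenvalues $\pm s_k$. So $\|\RR\|\le1/\eta$ and $\frac1{2N}\Tr\RR=ig_n(\eta)$. After a permutation of the coordinates, $\V-i\eta\I$ is an $n\times n$ array of blocks of order $2m$. The $(j,k)$ block is $H_{jk}-\Lambda\,\mathbb I\{j=k\}$, where
\[
H_{jk}=\begin{pmatrix}0&Z_{jk}\\Z_{kj}^T&0\end{pmatrix},\qquad
Z_{jk}=\frac1{\sqrt n}\sum_{q=1}^mX^{(q)}_{jk}\,\ee_q\ee_{q+1}^T,\qquad
\Lambda=\begin{pmatrix}i\eta\I&z\I\\\bar z\I&i\eta\I\end{pmatrix}.
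\]
Note that $H_{kj}=H_{jk}^T$ and $\E\|H_{jk}\|^2\le\E\|H_{jk}\|_2^2=2m/n$. We shall compare the diagonal blocks $R_{jj}$ of $\RR$ with
\[
\Gamma=-(\Lambda+ig\I)^{-1}=\begin{pmatrix}ig\I&-b\I\\-\bar b\I&ig\I\end{pmatrix},\qquad b=\frac z{\tau^2+|z|^2}.
\]
The second expression for $\Gamma$ follows from \eqref{eq:g}, and the first shows that $\|\Gamma\|\le1/\eta$.

Let $j\ne k$. The matrices $\X^{(q)}$ are independent and centered, so
\[
\E Z_{jk}Z_{jk}^T=\E Z_{kj}^TZ_{kj}=\frac1n\I,\qquad
\E Z_{jk}Z_{kj}=\frac\rho n\sum_{q=1}^m(\ee_q\ee_{q+1}^T)^2=0 .
\]
The last equality holds because $m\ge2$, and it is the reason why the limit does not involve $\rho$. Consequently
\begin{equation}\label{eq:mean}
\E H_{jk}\Gamma H_{kj}
=\E\begin{pmatrix}ig\,Z_{jk}Z_{jk}^T&-\bar b\,Z_{jk}Z_{kj}\\-b\,(Z_{jk}Z_{kj})^T&ig\,Z_{kj}^TZ_{kj}\end{pmatrix}
=\frac{ig}n\,\I .
\end{equation}

\subsubsection{Convergence for large $\eta$}
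Fix $\eta\ge2\sqrt m$ and put $\varepsilon_n=n^{-1}\sum_j\E\|R_{jj}-\Gamma\|$. Delete the $j$th block row and block column of $\V-i\eta\I$, invert, and fill the deleted places with zeros. The resulting matrix $\RR^{(j)}$ has norm at most $1/\eta$. It is independent of the blocks $H_{jk}$, $k\ne j$, and these blocks are independent of each other. The Schur complement formulas read
\begin{equation}\label{eq:schur}
R_{jj}^{-1}=H_{jj}-\Lambda-\sum_{k,l\ne j}H_{jk}R^{(j)}_{kl}H_{lj},\qquad
R_{kl}-R^{(j)}_{kl}=R_{kj}R_{jj}^{-1}R_{jl}.
\end{equation}
By the first formula, $\Gamma^{-1}-R_{jj}^{-1}=T_1+T_2+T_3-H_{jj}$, where
\[
T_1=\sum_{k\ne l}H_{jk}R^{(j)}_{kl}H_{lj},\qquad
T_2=\sum_kH_{jk}\Gamma H_{kj}-ig\I,\qquad
T_3=\sum_kH_{jk}(R^{(j)}_{kk}-\Gamma)H_{kj},
\]
and all summation indices differ from $j$. We estimate these terms uniformly in $j$. Clearly $\E\|H_{jj}\|\to0$.

Given $\RR^{(j)}$, the summands of $T_1$ that belong to different sets $\{k,l\}$ are orthogonal in $L^2$. Therefore $\E\|T_1\|_2^2\le Cn^{-2}\E\|\RR^{(j)}\|_2^2\le C/n$.

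By \eqref{eq:mean} and \UI, the matrices $nH_{jk}\Gamma H_{kj}-ig\I$, $k\ne j$, are independent, centered and uniformly integrable. For independent centered variables $\xi_k$ and any $M>0$, splitting each $\xi_k$ at level $M$ gives
\[
\E\Big|\frac1n\sum_{k\ne j}\xi_k\Big|\le\frac M{\sqrt n}+2\max_k\E|\xi_k|\,\mathbb I\{|\xi_k|>M\}.
\]
Applying this to each entry, we get $\E\|T_2\|\to0$.

By the second formula in \eqref{eq:schur}, $\RR-\RR^{(j)}$ has rank at most $2m$. Its norm is at most $2/\eta$, so $\sum_k\|R_{kk}-R^{(j)}_{kk}\|\le\sqrt n\,\|\RR-\RR^{(j)}\|_2\le C\sqrt n$. By independence,
\[
\E\|T_3\|\le\frac{2m}n\sum_{k\ne j}\E\|R^{(j)}_{kk}-\Gamma\|\le2m\varepsilon_n+o(1).
\]

Since $R_{jj}-\Gamma=R_{jj}(\Gamma^{-1}-R_{jj}^{-1})\Gamma$, these bounds give
\[
\varepsilon_n\le\eta^{-2}\big(2m\varepsilon_n+o(1)\big)\le\tfrac12\varepsilon_n+o(1).
\]
Thus $\varepsilon_n\to0$. Taking traces, we find $\E|g_n(\eta)-g(\eta)|\le\varepsilon_n\to0$ for every $\eta\ge2\sqrt m$.

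\subsubsection{Continuation and integration}
The functions $g_n$ are holomorphic in the half-plane $\re\eta>0$, where $|g_n(\eta)|\le1/\re\eta$. Every subsequence has a further subsequence along which, almost surely, $g_n\to g$ at all rational $\eta\ge2\sqrt m$. By Vitali's theorem this further subsequence converges in the whole half-plane to a holomorphic function. The limit agrees with $g$ on $(0,\infty)$, because $g$ is real analytic there. Hence $g_n(t)\to g(t)$ in probability for every $t>0$, and by boundedness also in $L^1$.

The relations \eqref{eq:dU} also hold with $U_n$ and $g_n$ in place of $U$ and $g$. So
\[
\E|U_n(z,\eta)-U(z,\eta)|\le\int_\eta^\infty\E|g_n(t)-g(t)|\,dt .
\]
Now $0\le t^{-1}-g_n(t)\le t^{-3}N^{-1}\|\Z-z\I\|_2^2$, and the right side has mean $(1+|z|^2)t^{-3}$. In the limit, $0\le t^{-1}-g(t)\le(1+|z|^2)t^{-3}$. The integrand is therefore at most $2(1+|z|^2)t^{-3}$, and 2) follows by dominated convergence. \qed

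\section{The minimal singular value and negative moments}\label{sec:min}

We first treat a single factor with an independent shift.

\begin{theorem}\label{th:inv}
Let $\X$ be one of the matrices $\X^{(q)}$ in Theorem~\ref{th:main}. Let $\M$ be a complex random $n\times n$ matrix, independent of $\X$, such that $\Pb(\|\M\|\le n^Q)\to1$ for some $Q\ge0$. Then there are $p,C>0$ such that
\[
\Pb\Big(\frac1n\sum_{k=1}^ns_k^{-p}(\X+\M)\le C\Big)\to1 .
\]
\end{theorem}

In the next two lemmas $\A=\X_0+\B$. Here $\X_0$ is the off-diagonal part of $\sqrt n\,\X$, with entries $X_{jk}$, and $\B$ is an arbitrary non-random complex matrix. No constant depends on $\B$. We use the small ball bounds proved in the Appendix, with $\delta$ taken from Lemma~\ref{l:delta} and $\kappa=\delta^3/8$.

\begin{lemma}\label{l:rect}
Let $I,J\subset\{1,\dots,n\}$ and $|I|-|J|\ge d\ge1$. With probability at least $1-ne^{-\kappa d^2/n}$,
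\[
\sum_{k=1}^{|J|}s_k^{-2}(\A_{IJ})\le\frac{n^2}{\kappa d^2}.
\]
\end{lemma}

\begin{proof}
For $k\in J$ let $h_k$ be the distance from column $k$ of $\A_{IJ}$ to the span of the other columns. Delete row $k$ if it is present; this cannot increase the distance. The remaining entries of column $k$ are independent of each other and of the remaining entries of the other columns. The span of those columns has codimension at least $(|I|-1)-(|J|-1)\ge d$. By Lemma~\ref{l:proj}, applied conditionally to its orthogonal complement,
\[
\Pb(h_k^2\le\kappa d^2/n)\le e^{-\kappa d^2/n}.
\]
Take the union bound over $k$. If all $h_k$ are positive, then by Cramer's rule the numbers $h_k^{-2}$ are the diagonal entries of $(\A_{IJ}^*\A_{IJ})^{-1}$. So the sum in the lemma equals $\sum_kh_k^{-2}$, and the claim follows.
\end{proof}

\begin{lemma}\label{l:min}
There is a constant $C$ such that, for every $L\ge n$,
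\[
\Pb\big(s_n(\A)<L^{-12},\ \|\A\|<L\big)\le Cn^{-1/8}.
\]
\end{lemma}

\begin{proof}
We may suppose that $n$ is large. Let $\A^{(j)}$ be $\A$ without its $j$th row and column. We may also suppose that $\A$ and all $\A^{(j)}$ are almost surely invertible. Indeed, by Fubini's theorem this holds after replacing $\B$ by $\B+t\I$, for almost every real $t$. The event in the lemma is defined by strict inequalities, so Fatou's lemma lets us send $t$ to $0$.

Put $\G=\A^{-1}$, and let $\G^{(j)}$ be the inverse of $\A^{(j)}$, completed by a zero $j$th row and column. Let $K=\lceil n^{9/10}\rceil$. Call a matrix $\F\ne0$ \emph{spread} if it has $K$ rows, each of which contains at least $2K$ entries of modulus at least $L^{-5}\|\F\|$.

\smallskip
\emph{Step 1: the inverses are spread.} Let $\mathcal E$ be the event that $\|\A\|<L$ and that, for every set $J$ of size $2K+2$, all singular values of $\A_{J^cJ}$ and of $(\A^T)_{J^cJ}$ are at least $\sqrt\kappa/2$. Lemma~\ref{l:rect} applies to both $\A$ and $\A^T$. With $d=\lceil n/2\rceil$ and a union bound it gives
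\begin{equation}\label{eq:E}
\Pb(\|\A\|<L,\ \mathcal E^c)\le2n^{2K+3}e^{-\kappa n/4}\le e^{-cn}.
\end{equation}

Suppose that $\mathcal E$ holds, and let $v$ be a vector such that $\A v$ has at most two nonzero coordinates. Choose a set $J$ of size $2K+2$ that contains the positions of these two coordinates and of the $2K$ largest coordinates of $v$ in modulus. Then $\A_{J^cJ}v_J=-\A_{J^cJ^c}v_{J^c}$, so $\|v_J\|\le2\kappa^{-1/2}L\|v_{J^c}\|$. If $v^*$ is the $2K$th largest of the numbers $|v_k|$, we get
\[
\|v\|\le CL\|v_{J^c}\|\le CL\sqrt n\,v^*\le L^2v^* .
\]
Thus $v$ has $2K$ coordinates of modulus at least $L^{-2}\|v\|$. The same holds if $\A^Tv$ has at most two nonzero coordinates.

Let $\F$ be $\G$ or one of the $\G^{(j)}$. Every column of $\A\F$ and every row of $\F\A$ has at most two nonzero entries. So the conclusion above applies to all columns and rows of $\F$. Some entry of $\F$ has modulus at least $\|\F\|/n\ge L^{-1}\|\F\|$. Its column contains $2K$ entries of modulus at least $L^{-3}\|\F\|$. The row of each of these contains $2K$ entries of modulus at least $L^{-5}\|\F\|$. Hence on $\mathcal E$ the matrices $\G,\G^{(1)},\dots,\G^{(n)}$ are all spread.

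\smallskip
\emph{Step 2: a given column of $\G$ is rarely large.} Direct multiplication shows that
\[
\A(\ee_j-\G^{(j)}\A\ee_j)=f_j\ee_j,\qquad\text{where}\quad f_j=A_{jj}-\sum_{k,l\ne j}A_{jk}G^{(j)}_{kl}A_{lj}.
\]
On $\mathcal E$ we have $1\le\|\A^{(j)}\|\,\|\G^{(j)}\|\le L\|\G^{(j)}\|$, and therefore $|f_j|\,\|\G\ee_j\|\le2L\|\G^{(j)}\|$. So if $\mathcal E$ holds and $\|\G\ee_j\|>L^7$, then $\G^{(j)}$ is spread and
\[
|f_j|\le2L^{-6}\|\G^{(j)}\|\le\frac{\delta^2}8\,L^{-5}\|\G^{(j)}\| .
\]
The pairs $(x_k,y_k)=(X_{kj},X_{jk})$, $k\ne j$, are independent of $\A^{(j)}$. Condition on $\A^{(j)}$ and, when $\G^{(j)}$ is spread, apply Lemma~\ref{l:quad} to $f_j$ with $t=L^{-5}\|\G^{(j)}\|$. This gives
\[
\Pb(\mathcal E,\ \|\G\ee_j\|>L^7)\le CK^{-1/4}.
\]

\smallskip
\emph{Step 3: averaging.} If $\G$ is spread and $\|\G\|>L^{12}$, then at least $2K$ columns of $\G$ have norm greater than $L^7$. By Markov's inequality,
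\[
\Pb(\mathcal E,\ \|\G\|>L^{12})\le\frac n{2K}\,CK^{-1/4}\le Cn^{-1/8}.
\]
Together with \eqref{eq:E} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inv}]
Conditionally on $\M$ and on the diagonal of $\X$, the matrix $\A=\sqrt n(\X+\M)$ has the form considered above. Let $L=n^{Q+2}$. Since $\E\|\X\|_2^2=n$, we have $\Pb(\|\A\|<L)\to1$. By Lemma~\ref{l:min}, with probability tending to one,
\[
s_n(\X+\M)\ge L^{-13}.
\]

Now let $n^{3/4}\le k\le n$ and $d=\lfloor k/2\rfloor$. Apply Lemma~\ref{l:rect} with $I=\{1,\dots,n\}$ and $J=\{1,\dots,n-d\}$. Deleting columns does not increase singular values, so each of the $d$ smallest singular values of $\A_{IJ}$ is at most $s_{n-2d+1}(\A)\le s_{n-k+1}(\A)$. Hence $d\,s_{n-k+1}^{-2}(\A)\le n^2/(\kappa d^2)$, which gives
\[
s_{n-k+1}^{-2}(\X+\M)\le C(n/k)^3 .
\]
This holds for all such $k$ at once, outside an event of probability at most $n^2e^{-c\sqrt n}$.

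Choose $p=1/(52(Q+2))$, so that $L^{13p}=n^{1/4}$ and $3p/2<1$. With probability tending to one,
\[
\frac1n\sum_{k=1}^ns_k^{-p}(\X+\M)\le n^{-1/4}L^{13p}+\frac Cn\sum_{k=1}^n\Big(\frac nk\Big)^{3p/2}\le C.\qedhere
\]
\end{proof}

It remains to pass from one factor to $\Z$.

\begin{lemma}\label{l:neg}
Under the assumptions of Theorem~\ref{th:main}, for every $z\in\C$ there is $p\in(0,2]$ such that $N^{-1}\sum_ks_k^{-p}(\Z-z\I)$ is bounded in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
Call a sequence of random matrices $\T$ of order $n$ or $N$ \emph{tame} if $n^{-1}\sum_ks_k^p(\T)$ is bounded in probability for some $p>0$. Any smaller $p$ then works too, and $\Pb(\|\T\|\le n^{2/p})\to1$. When we call an inverse tame, we also assert that it exists with probability tending to one; where it does not exist, we replace it by $0$.

A block diagonal matrix with $m$ tame blocks is tame. A product of two tame matrices is tame as well. This follows from Horn's inequality \cite[Theorem~3.3.14]{HJ}, valid for square matrices and every $r>0$, and the bound $2ab\le a^2+b^2$:
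\[
\sum_ks_k^r(\T\T')\le\sum_ks_k^r(\T)s_k^r(\T')\le\frac12\sum_k\big(s_k^{2r}(\T)+s_k^{2r}(\T')\big).
\]

By Theorem~\ref{th:inv} with $\M=0$, each $(\X^{(q)})^{-1}$ is tame. Write $\W_q=\X^{(q)}\Y_q$, where $\Y_q$ is the product of the other $m-1$ factors. Then $\Y_q^{-1}$ is tame and independent of $\X^{(q)}$. Theorem~\ref{th:inv} with $\M=-z^m\Y_q^{-1}$ shows that
\[
(\W_q-z^m\I)^{-1}=\Y_q^{-1}\big(\X^{(q)}-z^m\Y_q^{-1}\big)^{-1}
\]
is tame. By \eqref{power}, so is $(\Z^m-z^m\I)^{-1}$. Finally,
\[
(\Z-z\I)^{-1}=(\Z^m-z^m\I)^{-1}\prod_{l=1}^{m-1}\big(\Z-e^{2\pi il/m}z\I\big),
\]
and each of the last $m-1$ factors is tame with $p=2$, because $\E\|\Z\|_2^2=N$. Hence $(\Z-z\I)^{-1}$ is tame, which is the claim.
\end{proof}

\section{Appendix}

Here we prove the small ball bounds used in Section~\ref{sec:min}. For a real random variable $\xi$ let $\Q(\xi,\lambda)=\sup_{a\in\R}\Pb(|\xi-a|\le\lambda)$. The first lemma is the only place where $|\rho|<1$ is used.

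\begin{lemma}\label{l:delta}
Under the assumptions of Theorem~\ref{th:main} there is $\delta\in(0,1)$, independent of $n$, such that every pair $(x,y)=(X^{(q)}_{jk},X^{(q)}_{kj})$ with $j\ne k$ satisfies
\begin{equation}\label{eq:delta}
\Q(\theta_1x+\theta_2y,\delta)\le1-\delta\qquad\text{for all unit vectors }(\theta_1,\theta_2)\in\R^2 .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are variables $\xi_l$ of the form $\theta_1x+\theta_2y$ and numbers $a_l$ such that $\xi_l-a_l\to0$ in probability. By \UI{} the $\xi_l^2$ are uniformly integrable. Hence the $a_l$ are bounded and $\E(\xi_l-a_l)^2\to0$. But the variance of $\xi_l$ is $1+2\rho\theta_1\theta_2\ge1-|\rho|>0$.
\end{proof}

\begin{lemma}\label{l:proj}
Let $x\in\R^r$, $r\le n$, have independent coordinates with $\Q(x_k,\delta)\le1-\delta$, and let $\kappa=\delta^3/8$. Let $b\in\C^r$, and let $\PP_V$ be the orthogonal projection onto a subspace $V\subset\C^r$ of dimension at least $d\ge1$. Then
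\[
\Pb\big(\|\PP_V(x+b)\|^2\le\kappa d^2/n\big)\le e^{-\kappa d^2/n}.
\]
\end{lemma}

\begin{proof}
Passing to a subspace, we may assume that $\dim V=d$. For $0\le t\le1$ and $a\in\C$,
\begin{equation}\label{eq:one}
\E e^{-t|x_k-a|^2}\le1-\delta\big(1-e^{-t\delta^2}\big)\le e^{-4\kappa t}.
\end{equation}
Since $\sum_k\|\PP_V\ee_k\|^2=d$, there is $k$ with $t:=\|\PP_V\ee_k\|^2\ge d/n$. Split $V$ into the line spanned by $\PP_V\ee_k$ and its orthogonal complement $V'$ in $V$. The space $V'$ has dimension $d-1$ and is orthogonal to $\ee_k$. Thus
\[
\|\PP_V(x+b)\|^2=t|x_k-a|^2+\|\PP_{V'}(x+b)\|^2,
\]
where neither $a$ nor the last term depends on $x_k$. Integrating over $x_k$ by \eqref{eq:one} and repeating the argument for $V'$, we get
\[
\E e^{-\|\PP_V(x+b)\|^2}\le e^{-4\kappa d/n}\,\E e^{-\|\PP_{V'}(x+b)\|^2}\le\dots\le e^{-4\kappa(d+\dots+1)/n}\le e^{-2\kappa d^2/n}.
\]
Markov's inequality completes the proof.
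\end{proof}

We shall use the classical Kolmogorov--Rogozin inequality \cite{Rog}: there is an absolute constant $C$ such that, for independent real random variables $\xi_k$ and any $\lambda>0$,
\begin{equation}\label{eq:KR}
\Q\Big(\sum_k\xi_k,\lambda\Big)\le C\Big(\sum_k\big(1-\Q(\xi_k,\lambda)\big)\Big)^{-1/2}.
\end{equation}
In the last two lemmas $(x_k,y_k)$ is a finite family of independent real pairs that satisfy \eqref{eq:delta}. The coefficients are complex and non-random, $t>0$, and $C$ depends only on $\delta$.

\begin{lemma}\label{l:lin}
Let $\ell=a+\sum_k(\alpha_kx_k+\beta_ky_k)$. If $\max\{|\alpha_k|,|\beta_k|\}\ge t$ for at least $K$ indices $k$, then $\Pb(|\ell|\le\delta t/2)\le CK^{-1/2}$.
\end{lemma}

\begin{proof}
After multiplying $\ell$ by $i$ if necessary, at least $K/2$ of the vectors $(\re\alpha_k,\re\beta_k)$ have length at least $t/2$. For these $k$, \eqref{eq:delta} gives $\Q(\re(\alpha_kx_k+\beta_ky_k),\delta t/2)\le1-\delta$. Apply \eqref{eq:KR} to $\re\ell$.
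\end{proof}

\begin{lemma}\label{l:quad}
Let $f=\ell+\sum_{k,l}F_{kl}\,y_kx_l$, where $\ell$ is any affine function of the variables $x_k,y_k$. Suppose that the matrix $(F_{kl})$ has $K$ rows, each of which contains at least $2K$ entries of modulus at least $t$. Then $\Pb(|f|\le\delta^2t/8)\le CK^{-1/4}$.
\end{lemma}

\begin{proof}
Let $S$ be the set of indices of these $K$ rows. Form $f'$ from $f$ by replacing the pairs $(x_l,y_l)$, $l\notin S$, with independent copies $(x_l',y_l')$. Given the pairs indexed by $S$, the variables $f$ and $f'$ are independent and identically distributed. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dec}
\Pb(|f|\le\delta^2t/8)^2\le\Pb(|f|\le\delta^2t/8,\ |f'|\le\delta^2t/8)\le\Pb(|f-f'|\le\delta^2t/4).
\end{equation}
The terms with $k,l\in S$ cancel in $f-f'$. So this difference is an affine function of the pairs indexed by $S$, and the coefficient of $y_k$, $k\in S$, is
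\[
\beta_k=\sum_{l\notin S}F_{kl}(x_l-x_l').
\]
This sum has at least $K$ coefficients of modulus at least $t$. Lemma~\ref{l:lin}, applied conditionally on the $x_l'$, gives $\Pb(|\beta_k|\le\delta t/2)\le CK^{-1/2}$. By Markov's inequality, outside an event of probability at most $2CK^{-1/2}$, at least $K/2$ of the $\beta_k$ exceed $\delta t/2$ in modulus. Now condition on all variables with indices outside $S$ and apply Lemma~\ref{l:lin} again, with $\delta t/2$ in place of $t$. This bounds the right side of \eqref{eq:dec} by $CK^{-1/2}$.
\end{proof}

\end{document}
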